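\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{rems}{Remarks}

\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\ov}{\overline}
\newcommand{\sm}{\setminus}
\newcommand{\ot}{\otimes}
\newcommand{\g}{\mf g}
\newcommand{\p}{\mf p}
\newcommand{\fu}{\mf u}
\newcommand{\GL}{{\rm GL}}
\newcommand{\Lie}{{\rm Lie}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}

\title[Cohomology vanishing for $T^\vee(G/P)$]{A short proof of cohomology vanishing for the cotangent bundles of flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a parabolic subgroup $P$ of a reductive group $G$ in good characteristic $p>0$. For $G=\GL_n$, Tange determined the top degree component of the Kumar-Lauritzen-Thomsen splitting of the cotangent bundle $T^\vee(G/P)$, and deduced that line bundles of dominant weight on $T^\vee(G/P)$ have no higher cohomology. We give short proofs of both results, each independent of the other. The first is read off from the Smith normal form. For the second we extend the splitting function to a one-parameter deformation of $T^\vee(G/P)$ whose other fibres are affine. This argument does not depend on the type of $G$, and it gives the vanishing for all $G$ and $P$.
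\end{abstract}

\maketitle

\section*{Introduction}
Fix an algebraically closed field $k$ of characteristic $p>0$, a connected reductive $k$-group $G$ for which $p$ is good, and a parabolic subgroup $P$. A dominant character $\lambda$ of $P$ gives a line bundle $\mc L(\lambda)$ on the cotangent bundle $T^\vee(G/P)=G\times^P\fu_P$. We are concerned with the statement
\begin{equation}\tag{$*$}
H^i(T^\vee(G/P),\mc L(\lambda))=0\quad\text{for all }i>0.
\end{equation}
Its characteristic $0$ analogue is due to Broer \cite[Thm~2.2]{Broer}; see \cite{Gr} for an account of later work over $\mathbb C$. Kumar, Lauritzen and Thomsen \cite{KLT} constructed a Frobenius splitting of $T^\vee(G/P)$, the ``KLT-splitting'', and proved ($*$) when $P$ is a Borel subgroup or $\lambda$ is $P$-regular. Some further cases with $\lambda=0$ are in \cite{Th}.

The closest earlier work is that of Tange \cite{Ta}, where the general case of ($*$) is stated as an open problem. His Theorem~1 gives, for $\GL_n$, the top degree component of the KLT-splitting, and shows that it is the $(p-1)$-th power of a function vanishing on the exceptional locus of the map to the Richardson orbit closure. His Theorem~2 gives ($*$) in type $A$ and in the cases that reduce to type $A$. The first theorem rests on three lemmas about nilpotent matrices and a comparison of orbit dimensions. The second is deduced from the first by the Grauert-Riemenschneider theorem of Mehta and Van der Kallen \cite[Thm~1.2]{MVdK0}, after a reduction to $\lambda=0$ by a filtration and a spectral sequence.

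We reprove both theorems, keeping their numbers. Theorem~\ref{thm.splitting} follows from the classical formula for the greatest common divisor of the minors of a characteristic matrix. Our proof of Theorem~\ref{thm.cohomology} does not use Theorem~\ref{thm.splitting}, nilpotent orbits, a Grauert-Riemenschneider theorem or a reduction to $\lambda=0$. It gives ($*$) without any condition on the type.

The idea is to apply Frobenius on a deformation of $T^\vee(G/P)$. For $\GL_n$, think of a point of $T^\vee(G/P)$ as a flag together with an operator which preserves it and acts as $1$ on the successive quotients. Now let the operator act on these quotients by scalars which depend on a parameter $t$ and are distinct for $t\ne0$. For $t\neq0$ the operator determines the flag, so this part of the family is affine. Hence a power $t^N$ kills the higher cohomology of the family. The KLT-splitting is a function of the operator alone, so it extends to the family, and the extension allows us to replace $N$ by $N-1$ as long as $N>0$.

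Families of this kind go back to Grothendieck and Springer, and in the Borel case their splittings occur in \cite{MVdK} and \cite[Rem.~1]{KLT}. Our vanishing criterion, Proposition~\ref{prop.vanishing}, is a variant of \cite[Thm~1.1]{MVdK0} which we prove directly. Passing from a split divisor to the ambient variety is a familiar step in the theory of $F$-singularities, see \cite{FW}.

\section{Preliminaries}
\subsection{Notation}\label{s.notation}
Choose a maximal torus and a Borel subgroup $T\le B\le P$. Let $R$ be the root system and $S$ the base for which the roots of $B$ are positive. Write $P=LU_P$, where $U_P$ is the unipotent radical and $L\supseteq T$ is the Levi subgroup, with simple roots $I\subseteq S$ and root system $R_I$. The Lie algebras of $G,P,U_P$ are $\g,\p,\fu_P$. The group $P$ acts on $G$ and on $U_P$ by conjugation.

For a character $\lambda$ of $P$, the line bundle $G\times^Pk_{-\lambda}$ on $G/P$ and its pullbacks to varieties over $G/P$ are all denoted by $\mc L(\lambda)$. If $\lambda$ is dominant, they are globally generated, because a homogeneous line bundle on $G/P$ with a nonzero section has no base points.

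If $G$ is semisimple and simply connected and $p$ is good, then by results of Springer there are $P$-equivariant isomorphisms $U_P\simeq\fu_P\simeq(\g/\p)^*$, see \cite[Prop.~3]{KLT} and the paragraph preceding it, or \cite[5.1.8-11]{BriKu}. So, as varieties over $G/P$,
\begin{equation}\label{eq.springer}
T^\vee(G/P)\simeq G\times^P\fu_P\simeq G\times^PU_P.
\end{equation}

\subsection{Frobenius splittings}\label{s.splitting}
Let $Y$ be a smooth variety with absolute Frobenius morphism $F$. An $\mc O_Y$-linear map $\tau:F_*\mc O_Y\to\mc O_Y$ is an additive map with $\tau(ab^p)=\tau(a)b$. It is a \emph{splitting} if $\tau(1)=1$. Every global section $\sigma$ of $\omega_Y^{1-p}$ defines an $\mc O_Y$-linear map $\tau_\sigma$, with the following local description, see \cite[Sect~1.3]{BriKu} or \cite[Prop.~1]{KLT}. If $x_1,\ldots,x_d$ are local parameters at a point and $\sigma=f\,(dx_1\wedge\cdots\wedge dx_d)^{1-p}$, then, in multi-index notation,
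\begin{equation}\label{eq.trace}
\tau_\sigma(a)=\Tr(fa),\quad\text{where}\quad \Tr\Big(\sum_bc_bx^b\Big)=\sum_bc_{pb+(p-1,\ldots,p-1)}^{1/p}\,x^b.
\end{equation}
Suppose that the zero scheme $Z$ of $t\in k[Y]$ is a smooth divisor, and identify $\omega_Z$ with $\omega_Y|_Z$ by wedging with $dt$. Then
\begin{equation}\label{eq.adjunction}
\tau_\sigma(t^{p-1})|_Z=\tau_{\sigma|_Z}(1).
\end{equation}
Indeed, at a point of $Z$ we can take $x_1=t$ in \eqref{eq.trace}, and then the terms of $\Tr(t^{p-1}f)$ that do not involve $t$ make up $\Tr(f|_Z)$, formed with respect to $x_2,\ldots,x_d$.

The only result on the existence of splittings that we need is the following, which is also the starting point of \cite{Ta}.

\medskip\noindent
{\bf Theorem} (\cite[Thm~4]{KLT}, see also \cite[Thm~5.1.3]{BriKu}). {\it Let $G$ be semisimple and simply connected, let $p$ be arbitrary, and let $\theta$ be a nowhere vanishing top degree form on $G\times^PU_P$. Let $v,w$ be vectors in the Steinberg module whose invariant pairing $\chi(v,w)$ is nonzero. Then a scalar multiple $h\in k[G]$ of $x\mapsto\chi(v,xw)$ has the property that the section $h(gug^{-1})\,\theta^{1-p}$ defines a splitting of $G\times^PU_P$.}
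\medskip

Here $[g,u]$ denotes a variable point of $G\times^PU_P$. A form $\theta$ exists, and it is unique up to a scalar since all units on $G\times^PU_P$ are constant. The \emph{KLT-splitting} is obtained by taking for $v$ and $w$ a lowest and a highest weight vector. We identify it with the function $h(gug^{-1})$.

\subsection{A criterion for cohomology vanishing}
\begin{prop}\label{prop.vanishing}
Let $Y\to\Spec A$ be a projective morphism of varieties. Let $t\in A$ be nonzero on $Y$, with zero scheme $Z\subseteq Y$. Assume that $Y\sm Z$ is affine and that there is an $\mc O_Y$-linear map $\tau:F_*\mc O_Y\to\mc O_Y$ with $\tau(t^{p-1})|_Z=1$. Then $H^i(Y,\mc L)=H^i(Z,\mc L|_Z)=0$ for all $i>0$ and all globally generated line bundles $\mc L$ on $Y$.
\end{prop}
\begin{proof}
Fix $i>0$, put $M=\bigoplus_{m\ge0}H^i(Y,\mc L^m)$, and let $J$ be the annihilator of $M$ in $k[Y]$.

First, $J$ contains a power of $t$, by a standard finiteness argument. If $W$ is a finite dimensional space of sections generating $\mc L$, then $\bigoplus_m\mc L^m$ is a quotient of $\mc O_Y\ot S(W)$, so we can view it as a coherent sheaf on $Y\times W^*$. This variety is projective over $A\ot S(W)$, so $M$ is a finitely generated $A\ot S(W)$-module \cite[Thm~III.5.2]{H}. Moreover $M[t^{-1}]=\bigoplus_mH^i(Y\sm Z,\mc L^m)=0$.

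Second, $\tau(J)\subseteq J$. Indeed, for $a\in k[Y]$ the composite
$$\mc O_Y\xrightarrow{\ b\,\mapsto\,b^p\ }F_*\mc O_Y\xrightarrow{\ F_*(a)\ }F_*\mc O_Y\xrightarrow{\ \tau\ }\mc O_Y$$
is multiplication by $\tau(a)$. Tensor it with $\mc L^m$, use $\mc L^m\ot F_*\mc O_Y\simeq F_*\mc L^{pm}$, and take cohomology. We find that multiplication by $\tau(a)$ on $H^i(Y,\mc L^m)$ factors through multiplication by $a$ on $H^i(Y,\mc L^{pm})$.

Now suppose $t^N\in J$ with $N\ge1$. Since $pN-1\ge N$, the ideal $J$ contains
$$\tau(t^{pN-1})=t^{N-1}\tau(t^{p-1})\equiv t^{N-1}\pmod{t^N},$$
so $t^{N-1}\in J$. Hence $1\in J$ and $M=0$. The assertion for $Z$ follows from the exact sequence $0\to\mc L\xrightarrow{t}\mc L\to\mc L|_Z\to0$.
\end{proof}

\section{The main results}
Until the end of the proof of Theorem~\ref{thm.splitting}, we take $G=\GL_n$, and $P$ consists of the block upper triangular matrices with block sizes $\nu_1,\ldots,\nu_r$. We write partitions of $n$ as $\eta_1\ge\cdots\ge\eta_n\ge0$, and $\mc O_\eta$ is the nilpotent orbit of Jordan type $\eta$. Put $\mu_j=|\{a\mid\nu_a\ge j\}|$. Then $\mc O_\mu$ is the Richardson orbit of $P$, and
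$$\varphi:G\times^P\fu_P\to\ov{\mc O_\mu},\qquad[g,X]\mapsto gXg^{-1},$$
is a resolution which is an isomorphism over $\mc O_\mu$, see \cite[Thm~3.3]{He} and \cite[4.9, 8.8]{Jan}. Functions on $G\times^P\fu_P$ are graded by their degree along the fibres over $G/P$, and $\varphi^*$ preserves degrees.

Let $X_{[i]}$ be the upper left $i\times i$ corner of a matrix $X$, and define homogeneous polynomials $s_j$ of degree $j$ by $\det(zI_i+X_{[i]})=\sum_{j=0}^is_j(X_{[i]})z^{i-j}$. With $\fu_P$ and $U_P$ identified by $X\mapsto I_n+X$ and $\theta$ suitably scaled, the KLT-splitting is
\begin{equation}\label{eq.KLT}
\varphi^*\Big(\prod_{i=1}^{n-1}\det(I_i+X_{[i]})\Big)^{p-1},
\end{equation}
because on ${\rm SL}_n$ the matrix coefficient $h$ is a multiple of $\prod_i\det(x_{[i]})^{p-1}$, see \cite[Example~5.1.15]{BriKu}.

For a partition $\eta$ of $n$ put $e_i(\eta)=\sum_{j>n-i}\eta_j$, and put $d_i=i-e_i(\mu)$. These are the numbers $d_{\mu,i}$ of \cite{Ta}. We have
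\begin{equation}\label{eq.sum}
\sum_{i=1}^{n-1}d_i=\binom n2-\sum_{j=1}^n(j-1)\mu_j=\binom n2-\sum_{a=1}^r\binom{\nu_a}2=\dim(G/P).
\end{equation}
The next lemma is classical.

\begin{lem}\label{lem.minors}
For $X\in\mc O_\eta$, the $i\times i$ minors of $zI_n+X$ generate the ideal $(z^{e_i(\eta)})$ of $k[z]$.
\end{lem}
\begin{proof}
Invertible row and column operations over $k[z]$ do not change the ideal generated by these minors. They turn a Jordan block of size $m$ with diagonal entries $z$ into ${\rm diag}(z^m,1,\ldots,1)$, and hence $zI_n+X$ into ${\rm diag}(z^{\eta_1},\ldots,z^{\eta_n})$.
\end{proof}

\begin{thm}[{\cite[Thm~1]{Ta}}]\label{thm.splitting}
Put $f(X)=\prod_{i=1}^{n-1}s_{d_i}(X_{[i]})$. The KLT-splitting of $G\times^P\fu_P$ has top degree $(p-1)\dim(G/P)$, and its component of that degree is $\varphi^*(f)^{p-1}$. The function $f$ is zero on $\ov{\mc O_\mu}\sm\mc O_\mu$, so $\varphi^*(f)$ is zero on the exceptional locus of $\varphi$.
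\end{thm}
\begin{proof}
By Lemma~\ref{lem.minors}, $z^{e_i(\mu)}$ divides all $i\times i$ minors of $zI_n+X$ for $X\in\mc O_\mu$. This is a closed condition, so it holds for all $X\in\ov{\mc O_\mu}$. In particular, for such $X$,
\begin{equation}\label{eq.corner}
\det(zI_i+X_{[i]})=z^i+s_1(X_{[i]})z^{i-1}+\cdots+s_{d_i}(X_{[i]})z^{e_i(\mu)}.
\end{equation}
Setting $z=1$ and using \eqref{eq.sum}, we see that \eqref{eq.KLT} has degree at most $(p-1)\dim(G/P)$, and that its component of this degree is $\varphi^*(f)^{p-1}$. This component is nonzero. Indeed, over the big cell of $G/P$ our variety is an affine space with coordinates $y_l$ on the base and linear coordinates $x_l$ on $\fu_P$, and by \eqref{eq.trace} the monomial $\prod_l(x_ly_l)^{p-1}$ occurs in every splitting function.

Let $X\in\ov{\mc O_\mu}$ have Jordan type $\eta$, and suppose $f(X)\ne0$. For each $i<n$, all $i\times i$ minors of $zI_n+X$ are divisible by $z^{e_i(\mu)}$, and the minor \eqref{eq.corner} is divisible by no higher power of $z$. So $e_i(\eta)=e_i(\mu)$ for all $i<n$ by Lemma~\ref{lem.minors}, which gives $\eta=\mu$.
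\end{proof}

We return to general $G$ and construct the deformation. Assume $P\ne G$. Let $D$ be the image of a cocharacter of $T$ which is zero on $I$ and positive on $S\sm I$. This is a one-dimensional torus, central in $L$, on which no root outside $R_I$ is trivial. Hence
$$C=\{1\}\cup\{c\in D\mid\alpha(c)\ne1\text{ for all }\alpha\in R\sm R_I\}$$
is an affine open subset of $D$. Identify $D$ with $k^\times$ and define $t\in k[C]$ by $t(c)=c-1$. Conjugation by $P$ preserves each coset $cU_P$, $c\in D$, so we can define
$$Y=G\times^P(CU_P),\qquad\pi:Y\to G\times C,\quad[g,cu]\mapsto(gcug^{-1},c).$$
Locally over $G/P$, the variety $Y$ is a product with fibre $C\times U_P$. So it is smooth, and the zero scheme of $t$ on $Y$ is the smooth divisor $Z=G\times^PU_P$.

\begin{lem}\label{lem.family}\
\begin{enumerate}[{\rm(i)}]
\item The canonical bundle of $Y$ is trivial.
\item The morphism $\pi$ is projective and $Y\sm Z$ is affine.
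\end{enumerate}
\end{lem}
\begin{proof}
(i). We argue as for $Z$ in \cite[Lem.~4]{KLT}. The group $P$ acts on a left invariant top degree form on the group $DU_P$ by the character $\det\Lie(DU_P)^*=\det\fu_P^*$. So the relative canonical bundle of $Y\to G/P$ is associated to this character. The canonical bundle of $G/P$ is associated to $\det(\g/\p)^*$, which is the inverse character.

(ii). The map $cu\mapsto(cu,c)$ is a $P$-equivariant closed embedding $CU_P\to G\times C$. So $Y$ is a closed subvariety of $G\times^P(G\times C)\simeq G/P\times G\times C$, and $\pi$ is the projection to the last two factors. Hence $\pi$ is projective.

Suppose $\pi([g,cu])=(x,c)$ with $c\ne1$. In the connected solvable group $DU_P$, the semisimple part of $cu$ is conjugate to an element of the maximal torus $D$ \cite[Thm~10.6]{Bo}. Reducing modulo $U_P$ shows that this element is $c$. So $gP$ has a representative $g'$ for which $g'cg'^{-1}$ is the semisimple part of $x$. All such $g'$ lie in one coset of the centraliser $C_G(c)$. By the definition of $C$, the fixed space of $c$ in $\g$ is $\Lie(L)$, so $C_G(c)^\circ=L\subseteq P$. This leaves finitely many possibilities for $gP$. Thus $Y\sm Z\to G\times(C\sm\{1\})$ is projective with finite fibres, hence finite, and $Y\sm Z$ is affine.
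\end{proof}

\begin{thm}\label{thm.cohomology}
Let $G$ be connected reductive and let $p$ be good for $G$. For every parabolic subgroup $P\supseteq B$ and every dominant character $\lambda$ of $P$ we have $H^i(T^\vee(G/P),\mc L(\lambda))=0$ for all $i>0$.
\end{thm}
\begin{proof}
We may assume $P\ne G$. Passing to the simply connected cover of the derived group changes neither $G/P$ nor $\mc L(\lambda)$, so we may also assume that $G$ is semisimple and simply connected. Then $T^\vee(G/P)\simeq Z$ over $G/P$ by \eqref{eq.springer}.

By Lemma~\ref{lem.family}(i) there is a nowhere vanishing section $\Theta$ of $\omega_Y$. Let $h\in k[G]$ be the function given by the theorem in Section~\ref{s.splitting} for $\theta=\Theta|_Z$. Then
$$\sigma=h(gcug^{-1})\,\Theta^{1-p}$$
is a global section of $\omega_Y^{1-p}$ whose restriction to $Z$ defines a splitting. So $\tau_\sigma(t^{p-1})|_Z=1$ by \eqref{eq.adjunction}. By Lemma~\ref{lem.family}(ii) we can now apply Proposition~\ref{prop.vanishing} to $\pi$, $t$, $\tau_\sigma$ and the globally generated line bundle $\mc L(\lambda)$ on $Y$.
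\end{proof}

Theorem~2 of \cite{Ta} is the special case in which $R_I$ contains every irreducible component not of type $A$ of the root system $\{\alpha\in R\mid\langle\lambda,\alpha^\vee\rangle=0\}$. We also recover the corollary given there.

\begin{cor}
For $G=\GL_n$, the map $\varphi$ is a rational resolution of $\ov{\mc O_\mu}$: we have $\varphi_*\mc O=\mc O$, and $R^i\varphi_*\mc O=R^i\varphi_*\omega=0$ for $i>0$.
\end{cor}
\begin{proof}
The first equality holds because $\ov{\mc O_\mu}$ is normal \cite{Don}. The others follow from Theorem~\ref{thm.cohomology} with $\lambda=0$, since $\ov{\mc O_\mu}$ is affine and $\omega$ is trivial.
\end{proof}

\begin{rems}
1. The assumption that $p$ is good enters only through \eqref{eq.springer}. For $G$ semisimple and simply connected, the proof shows that $H^i(G\times^PU_P,\mc L(\lambda))=0$ for all $i>0$ and all dominant characters $\lambda$ of $P$, whatever the prime $p$.\\
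2. In Theorem~\ref{thm.splitting}, the existence of the splitting forces the degree bound to be attained. This possibility is already pointed out in \cite{Ta}, just before Lemma~2 there. That paper also records an inductive approach of Thomsen to the bound itself.
\end{rems}

\end{document}
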